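\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ztopl}{Z_{\operatorname{top},0}(f,s)}
\newcommand{\ztopw}{Z_{\operatorname{top},0}(f,\omega,s)}

\begin{document}

\title[The roots forced by a pole of maximal order]{The roots of the $b$-function forced by a pole of maximal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a germ of a holomorphic function in $n$ variables, with arbitrary singularities, whose local topological zeta function has a pole of order $n$. Such a pole has the form $-1/N$. We compute the greatest common divisor of the Bernstein-Sato polynomials of all these germs. It is $\prod_{j=1}^N(s+j/N)^n$ if $N$ is odd or $n\le 2$, and $(s+1)\prod_{j\text{ odd}}(s+j/N)^n$ otherwise.

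This extends a theorem of Melle-Hern\'andez, Torrelli and Veys from isolated to arbitrary singularities, and it also corrects it: for $N$ even and $n\geq 3$ the factors with $j$ even can be missing, even at an isolated singular point. We also characterize the roots of multiplicity $n$ of an arbitrary germ.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent {\bf 0.1.} Let $f:(\bC^n,0)\to(\bC,0)$ be a non-zero holomorphic germ, not necessarily reduced, with Bernstein-Sato polynomial $b_{f,0}(s)$ and log canonical threshold $c_0(f)$. For a $C^\infty$ function $\rho$ supported near the origin, the complex zeta function
$$Z_\rho(f;s)=\int |f|^{2s}\rho$$
(Lebesgue measure is understood) continues meromorphically to $\bC$. Its poles and their orders are controlled by the roots of $b_{f,0}(s)$ and their multiplicities, see \cite{Ig}.

\bigskip
\noindent {\bf 0.2.} Take an embedded resolution $\pi:Y\to B$ of $f$ over a small ball. Let $E_i$, $i\in J$, be the components of the total transform of $\{f=0\}$, and let $N_i$ and $\nu_i-1$ be the orders along $E_i$ of $\pi^*f$ and $\pi^*dx$, where $dx=dx_1\wedge\dots\wedge dx_n$. Write $E_I^\circ$ for the set of points lying on $E_i$ exactly when $i\in I$. Denef and Loeser \cite{DL} introduced the local topological zeta function
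$$\ztopl=\sum_{I\subset J}\chi(E_I^\circ\cap\pi^{-1}\{0\})\prod_{i\in I}\frac1{\nu_i+N_is}.\leqno(*)$$
More generally, for a non-zero holomorphic form $\omega=g\,dx$, one defines $\ztopw$ by the same formula, resolving $fg$ and replacing $\nu_i$ by $\nu_i(\omega)=1+\operatorname{ord}_{E_i}\pi^*\omega$.

The strongest form of the monodromy conjecture predicts that $b_{f,0}(s)\ztopl$ is a polynomial. Poles have order at most $n$, and one of order $n$ turns out to impose more roots on $b_{f,0}(s)$ than the conjecture asks for. Our aim is to find exactly which ones. We do not treat poles of lower order; for order $n-1$ see \cite{Es}.

\bigskip
\noindent {\bf 0.3.} Suppose that $s_0$ is a pole of order $n$ of $\ztopl$. Laeremans and Veys \cite{LV} showed that $s_0=-1/N$ for an integer $N\geq1$. For algebraic $f$, Nicaise and Xu \cite{NX} proved Veys' conjecture that $s_0=-c_0(f)$, using the minimal model program. When $s_0=-c_0(f)$, it is known that $(s+1/N)^n$ divides $b_{f,0}(s)$, see \cite[\S1.5]{DLY}.

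Further roots were considered by Melle-Hern\'andez, Torrelli and Veys. For an \emph{isolated} singularity with $s_0=-c_0(f)=-1/N$, Theorem 1 of \cite{MTV} states that $(s+1/N)^n$ divides $b_{f,0}(s)$, and moreover that the whole product $\prod_{j=1}^N(s+j/N)^n$ does.

\bigskip
\noindent {\bf 0.4.} We remove the hypothesis of an isolated singularity. It appears that the second assertion has to be modified when $N$ is even. Put
$$
B_{n,N}(s)=\begin{cases}
\displaystyle\prod_{j=1}^N\Big(s+\frac jN\Big)^n&\text{if $N$ is odd or $n\le2$,}\\[5mm]
\displaystyle(s+1)\prod_{\substack{1\le j\le N\\ j\text{ odd}}}\Big(s+\frac jN\Big)^n&\text{if $N$ is even and $n\ge3$.}
\end{cases}
$$

\begin{thm}\label{main}
Let $f:(\bC^n,0)\to(\bC,0)$ be any non-zero holomorphic germ. If $s_0$ is a pole of order $n$ of $\ztopl$, then $s_0=-c_0(f)=-1/N$ for an integer $N\ge1$, and $B_{n,N}(s)$ divides $b_{f,0}(s)$.

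This is optimal for all $n$ and $N$: the polynomial $B_{n,N}(s)$ is the greatest common divisor of the $b_{f,0}(s)$, taken over all germs $f$ in $n$ variables for which $-1/N$ is a pole of order $n$.
\end{thm}

The loss of the even $j$ is not caused by non-isolated singularities.

\begin{thm}\label{examples}
Let $n\geq3$ and let $N$ be even. There is a polynomial $f$ in $n$ variables, with an isolated singularity at $0$, such that $-1/N$ is a pole of order $n$ of $\ztopl$, while no $\exp(2\pi ij/N)$ with $j$ even is an eigenvalue of the monodromy on the $(n-1)$-th cohomology of the Milnor fibre. In particular $-1$ is a simple root of $b_{f,0}(s)$, and $-j/N$ is not a root for even $j<N$.
\end{thm}

Hence the second assertion of \cite[Theorem 1]{MTV} fails for every even $N$ and every $n\geq 3$. An explicit example with $n=3$ and $N=2$ is
$$f=z(y^2-x^2z)^2+x^9+z^7 .$$

\bigskip
\noindent {\bf 0.5.} Theorem \ref{main} rests on a description of all roots of multiplicity $n$. By \cite[Theorem 0.4]{Sa} these lie in $[-1,0)$. Let $\cN$ be the logarithm of the unipotent part of the monodromy on the shifted perverse sheaf of nearby cycles $\psi_f\bC=\bigoplus_\lambda\psi_{f,\lambda}\bC$.

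\begin{thm}\label{roots}
Let $f:(\bC^n,0)\to(\bC,0)$ be any non-zero holomorphic germ, let $\alpha\in(0,1]$ be rational, and put $\lambda=\exp(-2\pi i\alpha)$. The following are equivalent.
\begin{enumerate}
\item $(s+\alpha)^n$ divides $b_{f,0}(s)$.
\item $\cN^{n-1}\neq0$ on $\psi_{f,\lambda}\bC$ in every neighbourhood of $0$.
\item $-\alpha$ is a pole of order $n$ of $Z_\rho(f;s)$ for suitable $\rho$ supported arbitrarily close to $0$.
\item $-\alpha$ is a pole of order $n$ of $\ztopw$ for some $\omega$.
\end{enumerate}
Moreover these conditions depend only on the denominator of $\alpha$.
\end{thm}

Denominators are always taken in lowest terms. For isolated singularities, the relation between roots of multiplicity $n$ and maximal Jordan blocks is due to Varchenko \cite{Va2}. For algebraic $f$, L\H{o}rincz and Yang \cite{LY} show that the nilpotency index of $\cN$ is the order of the pole of the complex zeta function at $-\alpha-k$, for all integers $k$ beyond an explicit bound. Theorem \ref{roots} says that no shift is needed in the maximal case. In contrast, a simple root need not be a pole \cite{DLY}.

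\medskip
Our tool is the integral of $g\,dx/f^\beta$ over a small torus around a point where $n$ of the $E_i$ meet. Multiple residues at such points, combined with complex conjugation, were used in \cite{vDS} and \cite{MTV}, and the tori appear in \cite{Es}. We show that a non-zero integral can always be realized by a logarithmic form, with any prescribed exponent in $(0,1]$ having the same denominator (Proposition \ref{key}). This also gives a short proof of the theorem of Nicaise and Xu, valid for analytic germs. The role of parity is analogous to the fact that log Calabi-Yau pairs of coregularity zero with reduced boundary have index $1$ or $2$ \cite{FMM}, which we do not use.

\section{Preliminaries}

\noindent {\bf 1.1. Logarithmic forms.} Put $\cO=\bC\{x_1,\dots,x_n\}$, with maximal ideal $\fm$. Resolutions are assumed projective, and isomorphisms outside the hypersurface being resolved.

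A number $-\beta$ is a pole of order $n$ of $\ztopw$ if and only if some point of $\pi^{-1}\{0\}$ lies on $n$ components with $\nu_i(\omega)=\beta N_i$. Indeed, only such points contribute to the coefficient of $(s+\beta)^{-n}$, and each contributes the positive number $\prod 1/N_i$.

For $g\in\cO$, $\omega=g\,dx$ and $\alpha>0$, we call $\omega/f^\alpha$ \emph{logarithmic} if $|g|^2|f|^{-2c}$ is integrable near $0$ for all $c<\alpha$. Equivalently, $\nu_i(\omega)\geq\alpha N_i$ for all $E_i$ meeting $\pi^{-1}\{0\}$, on a resolution of $fg$ or of $f$ alone. Integrability for a given $c$ means $\nu_i(\omega)>cN_i$, and the $\nu_i(\omega)$ are integers. So it is enough to test a single value $c\in(0,\alpha)$, which depends on $f$ and $\alpha$ but not on $g$.

\bigskip
\noindent {\bf 1.2. Charts and periods.} By a \emph{chart} we mean a holomorphic germ $\varphi:(\bC^n,0)\to(\bC^n,0)$ whose Jacobian is not identically zero. Let $y_1,\dots,y_n$ be the coordinates on the source and $dy/y=\bigwedge dy_i/y_i$. We write $\sim$ for equality up to a unit of $\bC\{y\}$.

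A \emph{refinement} of $\varphi$ is its composition with a monomial substitution $y_i=\prod_j (y'_j)^{a_{ij}}$, where $(a_{ij})\in GL_n(\bZ)$ has positive entries. Finitely many non-zero germs in $\bC\{y\}$ become, after a refinement, units times monomials that are totally ordered by divisibility. One may even require the columns of $(a_{ij})$ to lie in a given open cone of $\bR_{>0}^n$. To see this, take in that cone a weight vector with rationally independent coordinates. The initial monomials of the germs, and their ordering by weight, are constant on a smaller open cone around it, and this cone contains a basis of $\bZ^n$.

Consequently a meromorphic map from $(\bC^n,0)$ to a projective space becomes holomorphic after a refinement. In particular a chart lifts to any resolution after a refinement.

Suppose that $\varphi^*f=u\,y^m$ with $u$ a unit, and fix a branch of $\log u$. For $\beta\in\bQ_{>0}$ with $\beta m\in\bZ^n$ put $\varphi^*f^\beta=u^\beta y^{\beta m}$, and define the linear form
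$$\Per_\beta(g)=\frac1{(2\pi i)^n}\int_{|y_1|=\dots=|y_n|=\varepsilon}\varphi^*\Big(\frac{g\,dx}{f^\beta}\Big),\qquad g\in\cO,\quad 0<\varepsilon\ll1 .$$
If the integrand is $q\,dy/y$, this is the constant term of the Laurent series $q$. So $\Per_\beta$ vanishes on a power of $\fm$, and a refinement changes it at most by a sign. Whenever we write $\Per_\beta$, the conditions $\varphi^*f\sim y^m$ and $\beta m\in\bZ^n$ are understood. The latter depends only on the denominator of $\beta$.

\begin{lem}\label{point}
Let $\omega=g\,dx$. Assume that $\omega/f^\alpha$ is logarithmic and that $\Per_\alpha(g)\ne0$ in a chart $\varphi$. Then $\varphi^*\omega\sim y^{\alpha m}dy/y$ after a refinement. Moreover, on any embedded resolution of $fg$, some point over $0$ lies on $n$ components with $\nu_i(\omega)=\alpha N_i$.
\end{lem}

\begin{proof}
Refine $\varphi$ so that it lifts to $\tilde\varphi:(\bC^n,0)\to(Y,Q)$, where $\pi(Q)=0$. In suitable coordinates $z_i$ at $Q$, up to units,
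$$\pi^*f=\prod z_i^{N_i},\qquad \pi^*\omega=\prod z_i^{\nu_i(\omega)}\,dz/z .$$
Here $(N_i,\nu_i(\omega))=(0,1)$ if $\{z_i=0\}$ is not a component of the total transform. Refine again so that all $\tilde\varphi^*z_i$ are units times monomials. Then $\tilde\varphi^*(dz/z)$ is a holomorphic multiple of $dy/y$. Hence $\varphi^*(\omega/f^\alpha)=q\,dy/y$ with
$$|q|\le \text{const}\cdot\prod_{i=1}^n|\tilde\varphi^*z_i|^{\nu_i(\omega)-\alpha N_i}.$$
The exponents are non-negative, so $q$ is holomorphic and $q(0)=\pm\Per_\alpha(g)\neq0$. As every $\tilde\varphi^*z_i$ vanishes at $0$, all $n$ exponents are zero.
\end{proof}

\noindent {\bf 1.3. Bernstein-Sato polynomials.} The roots of $b_{f,0}(s)$ are negative rational numbers \cite{Ka1}, and $-1$ is one of them. If $f$ has an isolated singularity and $s_0$ is a root of $b_{f,0}(s)/(s+1)$, then $\exp(2\pi is_0)$ is an eigenvalue of the monodromy on the $(n-1)$-th cohomology of the Milnor fibre \cite{Ma1}.

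Let $V^\bullet$ be the Kashiwara-Malgrange filtration on $\cO[1/f][s]f^s$, indexed so that $s+\alpha$ is nilpotent on $\operatorname{Gr}_V^\alpha$. We use two facts, for $\alpha\in(0,1]$.

\smallskip
(V1) Under the Riemann-Hilbert correspondence, $\operatorname{Gr}_V^\alpha$ corresponds to $\psi_{f,\lambda}\bC$ with $\lambda=\exp(-2\pi i\alpha)$, and $s+\alpha$ to a non-zero multiple of $\cN$. The generalized eigenspace of $s$ for the eigenvalue $-\alpha$ on $\cD[s]f^s/\cD[s]f^{s+1}$ is a subquotient of $\operatorname{Gr}_V^\alpha$. See \cite{Ka2}, \cite{Ma2}.

\smallskip
(V2) Let $w$ be a section of $V^\alpha$ with $(s+\alpha)^{l-1}[w]\neq0$ in $\operatorname{Gr}_V^\alpha$. Then there are a section $w'$ of $\cO[1/f][s]f^s$ and a test function $\rho$ such that $\int w\,\overline{w'}\rho$ has a pole of order at least $l$ at $-\alpha$. Here conjugation fixes $s$. See \cite[Corollary 2.7 and Theorem 1.8]{DLY}.

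\bigskip
\noindent {\bf 1.4. Hodge theory.} Let $U$ be a smooth quasi-projective variety of pure dimension $n$, and $\overline U$ a smooth projective compactification whose boundary $\partial U$ is a normal crossing divisor. By Deligne \cite[\S3.2]{De}, the top weight quotient $\operatorname{Gr}^W_{2n}H^n(U)$ has type $(n,n)$, so that
$$H^n(U,\bC)=F^n+W_{2n-1}.$$
Both subspaces are preserved by automorphisms of $U$. Classes in $F^n$ are represented by sections of $\Omega^n_{\overline U}(\log\partial U)$. Classes in $W_{2n-1}$ are represented by closed forms which, locally on $\overline U$, are sums of products of a $C^\infty$ form with at most $n-1$ factors $dz_i/z_i$. Here the $z_i$ are equations of the branches of $\partial U$.

\section{Torus periods and roots of multiplicity $n$}

\noindent {\bf 2.1.} The following statement is the heart of the paper. No condition is imposed on the poles of $g\,dx/f^\beta$, and $\beta$ may be large.

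\begin{prop}\label{key}
Assume that $\Per_\beta(g)\neq0$ in a chart $\varphi$, for some $g\in\cO$. Let $\alpha\in(0,1]$ have the same denominator as $\beta$. Then there is $g_\alpha\in\cO$ such that $g_\alpha dx/f^\alpha$ is logarithmic and $\Per_\alpha(g_\alpha)\ne0$ in the chart $\varphi$.
\end{prop}

\begin{proof}
Let $d$ be the common denominator and write $\varphi^*f=u\,y^m$.

\smallskip
\emph{Step 1: $f$ is a polynomial.} Since $\Per_\beta$ vanishes on a power of $\fm$, we may assume that $g$ is a polynomial too. The group $\mu_d$ acts on the smooth affine variety
$$U=\{(x,\zeta)\in\bC^n\times\bC^*:\ \zeta^d=f(x)\}.$$
Let $H_j\subset H^n(U,\bC)$ be the subspace on which each $\xi\in\mu_d$ acts as $\xi^{-j}$. Choose $\overline U$ as in 1.4, such that the $x_i$ and $\zeta$ extend to morphisms to ${\mathbb P}^1$.

The map $\tilde\varphi=(\varphi,u^{1/d}y^{m/d})$ sends the complement of the coordinate hyperplanes to $U$. After a refinement it extends to a holomorphic germ $(\bC^n,0)\to\overline U$. Let $L:H^n(U,\bC)\to\bC$ be integration over the image of the torus $|y_i|=\varepsilon$. It is defined over $\bQ$ and does not depend on $\varepsilon$.

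By hypothesis $L$ does not vanish on the class of $g\,dx/\zeta^{d\beta}$, which lies in $H_{d\beta}$. The group $\operatorname{Aut}(\bC)$ acts on $H^n(U,\bQ)\otimes\bC$, preserves $\ker L$, and permutes transitively the $H_j$ with $j$ prime to $d$. Therefore $L$ is non-zero on $H_{d\alpha}$.

Next, $L$ vanishes on $W_{2n-1}$. Indeed, take a representative as in 1.4 near $\tilde\varphi(0)$. The functions $\tilde\varphi^*z_i$ have no zeros outside the coordinate hyperplanes, so they are units times monomials. Thus the forms $\tilde\varphi^*(dz_i/z_i)$ stay bounded, in the angular coordinates of the torus, as $\varepsilon\to0$. Every term of the representative also contains a $C^\infty$ form of positive degree, whose pull-back is $O(\varepsilon)$ in these coordinates. So the integral tends to $0$, and hence equals $0$.

It follows that there is a section $\eta$ of $\Omega^n_{\overline U}(\log\partial U)$ with class in $H_{d\alpha}$ and $L(\eta)\ne0$. The open subset of $\overline U$ where all $x_i$ are finite is proper over $\bC^n$. On this subset $f$ vanishes along $\partial U$, because $U$ is closed in $\bC^n\times\bC^*$. Hence, for every $\delta>0$, the form $|f|^{2\delta}\eta\wedge\overline\eta$ is integrable over the preimage in $U$ of any compact subset of $\bC^n$.

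Projecting $\eta$ to its $\mu_d$-eigencomponent preserves its class and this integrability. So we may assume that $\eta=g_\alpha dx/\zeta^{d\alpha}$ with $g_\alpha\in\bC[x,1/f]$. Then $|g_\alpha|^2|f|^{-2c}$ is locally integrable on $\bC^n$ for all $c<\alpha$. Taking $c=0$ shows that $g_\alpha$ has no poles, and $g_\alpha$ is as required.

\smallskip
\emph{Step 2: the general case.} We truncate $f$ and use extension from the diagonal, in the manner of \cite{DK}; compare the summation formula of \cite{Mu}. Let $c<\alpha$ be a test value as in 1.1, and fix $c'$ with $c<c'<\alpha$. Choose $l$ such that $\Per_\alpha$ vanishes on $\fm^l$. Let $f_M$ be a polynomial with $f-f_M\in\fm^M$, where $M$ is large and in particular $(l+n)/M\le c'-c$.

After a refinement every $\varphi^*x_i$ is divisible by $y_1\cdots y_n$. Then $\varphi^*f_M=u_My^m$, where $u_M-u$ is divisible by a power of $y_1\cdots y_n$ that grows with $M$. So for $M$ large the linear forms $\Per_\alpha$ and $\Per_\beta$ are the same for $f_M$ as for $f$. Step 1 gives $g'$ with $\Per_\alpha(g')\neq0$ and $|g'|^2|f_M|^{-2c'}$ integrable near $0$. Then $|g'|^2(|f|+|x|^M)^{-2c'}$ is also integrable near $0$.

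The function $\log(|f(x)|+|x'|^M)$ is plurisubharmonic in $(x,x')\in\bC^n\times\bC^n$. By the Ohsawa-Takegoshi theorem \cite{OT} there is a holomorphic function $G(x,x')=\sum_\gamma G_\gamma(x)\,x'^\gamma$ on a product of two small balls with
$$G(x,x)=g'(x),\qquad \iint |G(x,x')|^2\,(|f(x)|+|x'|^M)^{-2c'}<\infty .$$
For fixed $x$ the monomials $x'^\gamma$ are orthogonal, so each term of the series satisfies the same estimate. Integrating only over $|x'|\le|f(x)|^{1/M}$, we find that
$$|G_\gamma|^2\,|f|^{-2c'+2(|\gamma|+n)/M}$$
is integrable near $0$. Put $g_\alpha=\sum_{|\gamma|<l}G_\gamma(x)x^\gamma$. Then $|g_\alpha|^2|f|^{-2c}$ is integrable near $0$, so $g_\alpha dx/f^\alpha$ is logarithmic. Finally $g_\alpha-g'\in\fm^l$, so $\Per_\alpha(g_\alpha)=\Per_\alpha(g')\ne0$.
\end{proof}

\noindent {\bf 2.2.} We now compare periods with the conditions of Theorem \ref{roots}.

\begin{proof}[\textbf{Proof of Theorem \ref{roots}}]
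We show that (1)--(4) are equivalent to the following condition, which involves only the denominator of $\alpha$.

\smallskip
(5) \emph{In some chart, $\Per_\beta\neq0$ for some $\beta$ with the same denominator as $\alpha$.}

\smallskip
$(4)\Rightarrow(5)$. Use as a chart the germ of $\pi$ at the point given by 1.1.

$(5)\Rightarrow(4)$ and $(3)$. Take $g_\alpha$ from Proposition \ref{key} and put $\omega=g_\alpha dx$. Lemma \ref{point} gives a point $Q$ over $0$ on $n$ components with $\nu_i(\omega)=\alpha N_i$, which proves (4). Let $\rho=|g_\alpha|^2\rho_0$, where $\rho_0\geq0$ has small support and $\rho_0(0)>0$. The integral $Z_\rho(f;s)$ converges for real $s>-\alpha$. As $s$ decreases to $-\alpha$, it is bounded below by a positive multiple of
$$\prod_{i=1}^n\int_{|z_i|\le\varepsilon}|z_i|^{2N_i(s+\alpha)-2},$$
coming from a neighbourhood of $Q$. This product grows like $(s+\alpha)^{-n}$. Since poles have order at most $n$, we get (3).

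$(3)\Rightarrow(1)$. Write $b=b_{f,0}$. There is $P(s)\in\cD[s]$ with $b(s)b(s+1)f^s=P(s)f^{s+2}$. Multiplying by $\bar f^s\rho$ and integrating by parts gives
$$b(s)b(s+1)Z_\rho(f;s)=\int f^2|f|^{2s}\,P^*(s)\rho .$$
The right side is holomorphic on a neighbourhood of $\Re(s)\geq-1$. Moreover $b(1-\alpha)\ne0$, since $1-\alpha\ge0$. Hence $b$ vanishes to order at least $n$ at $-\alpha$.

$(1)\Rightarrow(2)$ follows from (V1).

$(2)\Rightarrow(5)$. Fix a resolution $\pi:Y\to B$ of $f$. Shrink $B$ so that all points lying on $n$ components are over $0$; there are finitely many of them. Apply (V1) and (V2) with $l=n$. The integral in (V2) has the form $\sum_j s^jZ_{\rho_j}(f;s-k)$ for an integer $k\geq0$ and test functions $\rho_j$. So some $Z_\rho(f;s)$, with $\rho$ supported in $B$, has a pole of order $n$ at $-\beta$, where $\beta=\alpha+k$.

We compute on $Y$, using a partition of unity that is constant near each $n$-fold point. Locally $\pi^*f=u\prod z_i^{N_i}$ and $\pi^*dx=v\prod z_i^{\nu_i}dz/z$, with units $u$ and $v$. The distribution $|z|^{2\sigma}$ on $\bC$ has only simple poles, at $\sigma=-1-a$ for $a\in\bZ_{\geq0}$, with residues proportional to $\partial_z^a\partial_{\bar z}^a\delta_0$. Hence the coefficient of $(s+\beta)^{-n}$ is a linear combination of the numbers
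$$\partial_z^a\partial_{\bar z}^a\big(|u|^{-2\beta}|v|^2\,\pi^*\rho\big)(Q),$$
where $Q$ runs over the $n$-fold points at which all $a_i=\beta N_i-\nu_i$ are non-negative integers. Here $\rho$ may be replaced by a Taylor polynomial $\sum\rho_{\gamma\gamma'}x^\gamma\bar x^{\gamma'}$. The displayed number is then
$$(a!)^2\sum\rho_{\gamma\gamma'}\Per_\beta(x^\gamma)\,\overline{\Per_\beta(x^{\gamma'})},$$
with periods taken in the chart given by $\pi$ at $Q$. So one of these periods is non-zero.
\end{proof}

\section{Applications to poles of maximal order}

\noindent {\bf 3.1.} If $-\beta$ is a pole of order $n$ of $\ztopl$, then by 1.1 there is a chart $\varphi$ with
$$\varphi^*f\sim y^m,\qquad \varphi^*dx\sim y^{\beta m}\,dy/y.\leqno(**)$$
In any such chart the entries of $\beta m$ are positive integers.

\begin{prop}\label{odd}
Assume that $(**)$ holds in some chart, and let $N$ be the denominator of $\beta$. Then $\beta=c_0(f)=1/N$, and $-1/N$ is a pole of order $n$ of $\ztopl$. Moreover $(s+j/N)^n$ divides $b_{f,0}(s)$ for $1\le j\le N$, provided that $j$ or $N$ is odd.
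\end{prop}

\begin{proof}
We have $\Per_\beta(1)\ne0$. Let $\alpha\in(0,1]$ have denominator $N$, and take $g_\alpha$ from Proposition \ref{key}. By Lemma \ref{point} and $(**)$, after a refinement,
\begin{equation}\label{val}
\varphi^*g_\alpha\sim y^{(\alpha-\beta)m}.
\end{equation}

First take $\alpha=1/N\le\beta$. The left side of \eqref{val} is holomorphic, so $\beta=1/N$ and $g_\alpha(0)\neq0$. Thus $g_\alpha$ is a unit, and $dx/f^{1/N}$ is itself logarithmic; that is, $c_0(f)\geq1/N$. Lemma \ref{point} with $g=1$ now shows that $c_0(f)=1/N$ and that $-1/N$ is a pole of order $n$.

If $N=1$, condition (5) of 2.2 holds for $\alpha=1$ and we are done. If $N\geq2$, take $\alpha=(N-1)/N$ in \eqref{val}. We obtain $g\in\cO$ with $\varphi^*g\sim y^{(N-2)m/N}$. For all $i\geq0$ we then have
$$\varphi^*(g^i dx)\sim y^{\beta_im}\,dy/y,\qquad\beta_i=\frac{1+i(N-2)}N ,$$
so $\Per_{\beta_i}(g^i)\ne0$. Hence condition (5) holds for $j/N$ whenever $j\equiv1-2i \pmod N$. These are all $j$ if $N$ is odd, and all odd $j$ if $N$ is even.
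\end{proof}

\noindent {\bf 3.2. Curves.} Suppose that, besides $(**)$, there is $q\in\cO$ with $\varphi^*q\sim y^{m/N}$. Then $\Per_{j/N}(q^{j-1})\neq0$ for all $j\geq1$, so that $\prod_{j=1}^N(s+j/N)^n$ divides $b_{f,0}(s)$. For instance, if $(N,\dots,N)$ is a vertex of the Newton polyhedron of $f$, degenerate or not, we can take a monomial chart and $q=x_1\cdots x_n$. This covers the case $n=1$.

\begin{lem}\label{curves}
If $n=2$ and $(**)$ holds, then such a $q$ exists after a refinement.
\end{lem}

\begin{proof}
Give $y_1,y_2$ rationally independent positive weights. Let $v(g)$ be the weight of the initial monomial of $\varphi^*g$. Define $v$ on $2$-forms in the same way, using the basis $dy/y$. Then
$$v(dg\wedge dh)\geq v(g)+v(h),$$
with equality if $v(g)$ and $v(h)$ are rationally independent. Put $A=v(dx)$, so that $v(f)=NA$.

For any coordinates we have $v(x_1)+v(x_2)\le A$, and $v$ takes finitely many values below $A$. Choose coordinates for which this sum is maximal, and put $\kappa=A-v(x_1)-v(x_2)$. If $\kappa=0$, the initial monomial of $\varphi^*(x_1x_2)$ is $y^{m/N}$, and $q=x_1x_2$ works.

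Assume that $\kappa>0$. Then $v(x_1)$ and $v(x_2)$ are rationally dependent. After scaling, they are coprime positive integers $a$ and $b$. There is a unique $\theta\in\bC^*$ such that $P=x_2^a-\theta x_1^b$ satisfies $v(P)>ab$. If $a=1$ or $b=1$, then $P$ could replace one of the coordinates, contradicting maximality. So $a,b\geq2$, and $ab>a+b$.

Let $f_0$ be the initial form of $f$ for the weights $(a,b)$. Let $\delta$ be its degree, and let $P^\mu$ be the exact power of $P$ dividing it. A weighted homogeneous polynomial not divisible by $P$ has value equal to its degree. For $D=x_2\partial/\partial x_2$, the polynomial $D^\mu f_0$ is not divisible by $P$, so $v(D^\mu f)=\delta$. The inequality above, applied to $dx_1\wedge dg$, gives $v(Dg)\geq v(g)-\kappa$. Hence
$$N(a+b+\kappa)=v(f)\le\delta+\mu\kappa .$$
On the other hand $1/N=c_0(f)\le(a+b)/\delta$, that is, $\delta\le N(a+b)$. It follows that $\mu\geq N$. But then $Nab\le\mu ab\le\delta\le N(a+b)$, a contradiction.
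\end{proof}

\noindent {\bf 3.3.} We can now prove the main theorem, granting Theorem \ref{examples}.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The first part follows from Proposition \ref{odd}, from 3.2, and from the fact that $s+1$ divides $b_{f,0}(s)$.

For $f=(x_1\cdots x_n)^N$ we have $\ztopl=(1+Ns)^{-n}$ and $b_{f,0}(s)=\prod_{j=1}^N(s+j/N)^n$. So the greatest common divisor divides this product. If $N$ is even and $n\geq3$, Theorem \ref{examples} removes all factors with $j$ even, apart from a single $s+1$.
\end{proof}

A pole of order $n$ of the local motivic zeta function also requires a point as in 1.1, so the first part of Theorem \ref{main} holds for that zeta function as well. There is also a global version, for the zeta function obtained by omitting $\pi^{-1}\{0\}$ in $(*)$.

\begin{cor}
Let $f\in\bC[x_1,\dots,x_n]$ be non-constant. Every pole of order $n$ of the global topological zeta function of $f$ has the form $-1/N$, and then $B_{n,N}(s)$ divides $b_f(s)$.
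\end{cor}

\begin{proof}
Such a pole comes from a point of the resolution lying on $n$ components with the same ratio $\nu_i/N_i$. By 1.1 it is a pole of order $n$ of the local zeta function at the image $x$ of that point. Now $b_{f,x}(s)$ divides $b_f(s)$.
\end{proof}

\section{Isolated singularities without the even roots}

\noindent {\bf 4.1. The examples.} Let $n\geq3$ and $N=2k$. We now denote the coordinates on $\bC^n$ by $x,y,z,t_1,\dots,t_{n-3}$, and put
$$w=y^2-x^2z,\qquad t=t_1\cdots t_{n-3},\qquad \theta=zw^2t^2 .$$
The idea is that a loop around $z=0$ exchanges the two sheets of the Whitney umbrella $w=0$. This reverses the orientation of a torus, and it multiplies $\theta^{j/2}$ by $(-1)^j$. The two signs cancel only for odd $j$.

Choose distinct odd primes $a,b,c,d_1,\dots,d_{n-3}$, not dividing $k$, with $a<b$. Put $C=kc$, $D=\prod d_i$ and $\tau=\sum1/d_i$. We take the primes so large that
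\begin{equation}\label{large}
\frac4a+\frac3C+2\tau<\frac1k .
\end{equation}
Let $h$ be a general linear combination of $x^a$, $y^b$, $z^C$ and the $t_i^{d_i}$, and define
$$f=\theta^k+h .$$
The linear system spanned by $\theta^k$ and these monomials has the origin as its only base point. So $f$ has an isolated singularity, by Bertini's theorem.

\begin{lem}\label{pole}
The number $-1/N$ is a pole of order $n$ of $\ztopl$.
\end{lem}

\begin{proof}
Consider the chart with coordinates $(x,u,e,t_i)$ given by $y=xu$ and $z=u^2(1-e)$. In it $w=x^2u^2e$ and $\theta=(1-e)(x^2u^3et)^2$. The standard volume form pulls back to
$$-x^2u^3et\ \frac{dx}x\wedge\frac{du}u\wedge\frac{de}e\wedge\bigwedge_i\frac{dt_i}{t_i}.$$
Give $x,u,t_i$ the weights $1/a$, $1/(2C)$, $1/d_i$, and give $e$ a small positive weight. By \eqref{large} the monomial $(x^2u^3et)^N$ has weight less than $1$, whereas all monomials of $h$ have weight at least $1$. Hence $f\sim(x^2u^3et)^N$ after a refinement. So $(**)$ holds with $\beta=1/N$, and Proposition \ref{odd} applies.
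\end{proof}

\noindent {\bf 4.2. The monodromy zeta function.} Regard $w$ as an extra coordinate. This identifies $\bC^n$ with the hypersurface $R=0$ in $\bC^{n+1}$, where $R=y^2-w-x^2z$, and makes $\theta^k$ a monomial. Let $\Phi$ be $f$ or $h$, viewed as a polynomial on $\bC^{n+1}$.

For a set $I$ of coordinates, let $R^I$ and $\Phi^I$ be obtained by setting the other coordinates to zero. Consider the weight vectors $p\in\bQ_{>0}^I$ for which the least weight of a monomial of $\Phi^I$ equals $1$. Let $N_p$ be the least common denominator of the entries of $p$, and put
$$G_p=\{\ini_pR^I=0,\ \ini_p\Phi^I=1\}\subset(\bC^*)^I ,$$
where $\ini_p$ denotes the initial form. If $M^q$ is the monodromy on the $q$-th cohomology of the Milnor fibre of $\Phi$ on $\{R=0\}$, then
\begin{equation}\label{zeta}
\zeta_\Phi(T):=\prod_q\det(1-TM^q)^{(-1)^q}=\prod_{I,\,p}(1-T^{N_p})^{\chi(G_p)/N_p}.
\end{equation}

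This is the formula of Varchenko \cite{Va1} and Oka \cite{Ok} for non-degenerate complete intersections. It results from A'Campo's formula \cite{AC}, applied on a toric modification to each stratum $\{R^I=0\}\subset(\bC^*)^I$. The divisor attached to the ray through $p$ has multiplicity $N_p$, and $G_p$ is an $N_p$-sheeted cover of its open part. Non-degeneracy holds here. Indeed, each variety $\{\ini_pR^I=0\}$ is smooth in the torus, and $\ini_p\Phi^I$ cuts out a smooth divisor on it by Bertini's theorem.

To evaluate \eqref{zeta}, consider a linear combination of monomials on $(\bC^*)^l$ with non-zero coefficients. Its fibre over $1$ has Euler characteristic $0$ if the exponents do not span $\bQ^l$. If they form a basis, the Euler characteristic is $(-1)^{l-1}$ times the absolute value of their determinant.

\begin{proof}[\textbf{Proof of Theorem \ref{examples}}]
By Lemma \ref{pole} and 1.3, it remains to show that no $\lambda$ with $\lambda^k=1$ is an eigenvalue of $M^{n-1}$ for $f$. This holds for the Brieskorn polynomial $h$: its exponents are pairwise coprime, so all its eigenvalues have order divisible by $a$. It therefore suffices to prove that $\zeta_f$ and $\zeta_h$ have the same order at every such $\lambda$.

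The sets $I$ on which $\theta$ vanishes identically contribute equally to $\zeta_f$ and $\zeta_h$. So let $I$ contain $z$, $w$ and all $t_i$. For $G_p$ to be non-empty, $\ini_pR^I$ must have at least two terms. This leaves six types, listed below with $u=y/x$.
$$
\begin{array}{c|c|c|c|c}
\text{type}&I&\ini_pR^I=0&\text{torus coordinates}&\theta\\ \hline
1&\text{all but }x&w=y^2&y,z,t_i&y^4zt^2\\
2&\text{all}&w=y^2&x,y,z,t_i&y^4zt^2\\
3&\text{all but }y&w=-x^2z&x,z,t_i&x^4z^3t^2\\
4&\text{all}&w=y^2-x^2z&x,u,t_i&e^2(1-e)x^4u^6t^2\\
5&\text{all}&z=u^2&x,u,w,t_i&u^2w^2t^2\\
6&\text{all}&w=-x^2z&x,y,z,t_i&x^4z^3t^2
\end{array}
$$
In type 4 there is the additional coordinate $e=w/y^2\in\bC\setminus\{0,1\}$, with $z=u^2(1-e)$. It multiplies Euler characteristics by $-1$.

We list the $p$ with $\chi(G_p)\neq0$. The weights satisfy $p_x\geq1/a$, $p_y\geq1/b$, $p_z\geq1/C$ and $p_{t_i}\geq1/d_i$. For $\Phi=f$ they also satisfy $p(\theta)\geq1/k$. In types 4, 5 and 6 we have $p_y>p_x\geq 1/a>1/b$, so $y^b$ does not occur in $\ini_p\Phi$. In particular type 6 contributes nothing.

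\smallskip
\emph{Types 1, 3 and 4.} Here $p$ is determined by the weights of $n-1$ variables, namely $y,z,t_i$ in type 1, and $x,z,t_i$ in types 3 and 4. For $h$ there is one point, the \emph{corner}, at which all these weights are minimal. At the corner $p(\theta)<1/k$, by \eqref{large}. So for $f$ there are exactly $n-1$ points. Each is obtained from the corner by \emph{raising} the weight of one variable until $p(\theta)=1/k$.

\emph{Type 2.} The variable $x$ occurs only in $x^a$. So $p_x=1/a$, and the other entries form a point of type 1. The condition for being of type 2 is $p_y<p_x+p_z/2$. It holds if $p_y=1/b$. It fails if $y$ is raised, since then $4p_y=1/k-1/C-2\tau>4/a+2/C$ by \eqref{large}.

\emph{Type 5.} There is no point for $h$. For $f$ there is one, with $p_x,p_z,p_{t_i}$ minimal and $p_w=(c-1)/(2C)-\tau$. The required inequality $p_w>2p_x+p_z$ is \eqref{large}.

\smallskip
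At each of these points either $p_z=1/C$ or $p(\theta)=1/k$. So $k$ divides $N_p$, and $1-T^{N_p}$ has a simple zero at $\lambda$. We claim that the exponents $\chi(G_p)/N_p$ add up to zero, both for $f$ and for $h$.

Passing from a point of type 1 with $p_y=1/b$ to the corresponding point of type 2 multiplies $\chi(G_p)$ by $-a$. It multiplies $N_p$ by $a$, because the original $N_p$ divides $2bCD$. These exponents cancel.

Passing from a point $p$ of type 3 to the corresponding point of type 4 multiplies $\chi(G_p)$ by $-2$ and adds the entry $p_y=p_x+p_z/2$. So the two exponents cancel if $N_pp_z$ is odd. At the corner, $N_pp_z=aD$ is odd. Suppose that $z$ or some $t_i$ is raised. Solving
$$4p_x+3p_z+2\textstyle\sum p_{t_i}=1/k$$
for the raised weight, and using that $c$ is odd, shows that $N_p$ divides $3aCD$. So $N_p/k$ is odd. Multiplying the same equation by $N_p$ shows that $N_pp_z$ is odd. This proves the claim for $h$.

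For $f$ four points remain:
$$
\begin{array}{l|c|c}
\text{point}&(-1)^{n-1}\chi(G_p)&N_p\\ \hline
\text{type 1, $y$ raised}&-4kCD&N'\\
\text{type 3, $x$ raised}&-4kCD&N''\\
\text{type 4, $x$ raised}&8kCD&2CD\\
\text{type 5}&4kaCD&2aCD
\end{array}
$$
The raised weights are
$$p_y=\frac{c-1}{4C}-\frac\tau2,\qquad p_x=\frac{c-3}{4C}-\frac\tau2 .$$
The integers $2CDp_y$ and $2CDp_x$ differ by the odd number $D$. Hence $\{N',N''\}=\{CD,2CD\}$. The four exponents add up to $(-1)^{n-1}(-4k-2k+4k+2k)=0$.
\end{proof}

\noindent {\bf 4.3. An explicit surface.} For $n=3$ and $N=2$ the term $y^b$ can be dropped. Let
$$f=zw^2+x^9+z^7=z(y^2-x^2z)^2+x^9+z^7 .$$
Since $\partial f/\partial y=4yzw$, one checks on the three hypersurfaces $y=0$, $z=0$ and $w=0$ that the singularity is isolated. As $4/9+3/7<1$, the proof of Lemma \ref{pole} shows that $-1/2$ is a pole of order $3$.

Scaling $(x,y,z)$ by $(\xi,\xi\eta,\eta^2)$ and $f$ by a constant produces arbitrary non-zero coefficients for the three terms. So \eqref{zeta} applies, with the following contributions.
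$$
\begin{array}{c|c|r|r}
I\text{ or type}&\ini_pf&\chi(G_p)&N_p\\ \hline
\{x\}&x^9&9&9\\
\{z\}&z^7&7&7\\
\{x,y,z\}&x^9+z^7&-126&126\\
1&\theta+z^7&-28&14\\
3&\theta+x^9&-27&27\\
3&\theta+z^7&-28&7\\
4&\theta+x^9&54&54\\
4&\theta+z^7&56&14\\
5&\theta+x^9+z^7&252&126
\end{array}
$$
Thus the Milnor number is $168$, and the characteristic polynomial of $M^2$ is
$$\frac{(T^{126}-1)(T^{27}+1)(T^9-1)(T^7+1)^2}{(T^7-1)(T-1)} .$$
It does not vanish at $T=1$. So $(s+1/2)^3$ divides $b_{f,0}(s)$, but $(s+1)^2$ does not.

In \cite{MTV} the passage from $1/N$ to all its multiples is made at the end of the proof of Theorem 2, by appeal to \cite{vDS}. That step is not valid for even $N$. In the present example the monodromy has a Jordan block of size $3$ for the eigenvalue $-1$, by \cite{Va2}, but it has no eigenvalue $1$, contrary to what is asserted in \cite{vDS}. The statements of \cite{MTV} about $-c_0(f)$ itself are not affected.

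\end{document}
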